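\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\qd}{{[1]}}
\newcommand{\dip}{\upsilon}
\newcommand{\tdip}{\tilde{\upsilon}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\spr}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Infinite-peakon solutions without continued fractions]{Infinite-peakon solutions of the Camassa--Holm equation without continued fractions}
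\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conservative Camassa--Holm flow, peakons, orthogonal polynomials, Hamburger moment problem}
\subjclass[2020]{Primary 37K15, 34L05; Secondary 34A55, 44A60}

\begin{abstract}
Chang, Eckhardt and Kostenko have shown that a conservative solution of the Camassa--Holm equation begins with a train of peakons exactly when its spectral measure has finite moments. The peakons are given by Hankel determinants, and an infinite train reaches $+\infty$ exactly when the moment problem is determinate. We give a short direct proof of this result in full generality, including weights of both signs and collisions. It rests on one observation: an explicit isometry takes the orthonormal polynomials to the normalized indicator functions of the gaps between the peakons and of the collision points. The argument needs no continued fractions, no high-energy asymptotics and no inverse uniqueness theorem.
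\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{The Camassa--Holm equation and the moment problem}

In~\cite{caho93}, R.~Camassa and D.~D.~Holm found that the integrable shallow water equation
\begin{align}\label{eq:CH}
 u_t-u_{xxt}=2u_xu_{xx}-3uu_x+uu_{xxx}
\end{align}
has weak solutions built from finitely many peaked waves, or \emph{peakons},
\begin{align}\label{eq:MP}
 u(x,t)=\frac12\sum_n\omega_n(t)\,\E^{-|x-x_n(t)|}.
\end{align}
R.~Beals, D.~H.~Sattinger and J.~Szmigielski~\cite{bss00} computed the positions and weights from the continued fractions of T.~J.~Stieltjes~\cite{sti}. Peakons of opposite signs may collide. \emph{Conservative solutions}~\cite{brco07,hora07} continue past a collision by storing the concentrated energy in a positive measure $\dip$. With $\omega=u-u_{xx}$, their isospectral problem is~\cite{ek14}
\begin{align}\label{eq:ISP}
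 -f''+\frac14 f=z\,\omega f+z^2\dip f.
\end{align}
J.~Eckhardt and A.~Kostenko~\cite{ek25} used the spectral measure $\rho$ of~\eqref{eq:ISP} to construct the conservative flow on a large phase space $\cD$.

The central result of X.-K.~Chang, J.~Eckhardt and A.~Kostenko~\cite{cek} describes what the moments of $\rho$ say about such a solution. The moments up to order $2K$ are finite if and only if, seen from $-\infty$, the solution begins with $K$ peakons, where collisions count twice. These peakons are given by Hankel determinants. If the moment problem is determinate, then at every time the solution consists of peakons only. Our aim is to prove this result in a simpler way.

The existing proof is spread over several papers. In~\cite{cek}, the characterization and the formulas are deduced from a theorem of J.~Eckhardt~\cite{eck22} on generalized indefinite strings, which builds on work of M.~G.~Krein and H.~Langer~\cite{krla79} (see~\cite{flwi17} for a related special case). There, the Hamburger--Nevanlinna theorem converts moments into an asymptotic expansion of the Weyl--Titchmarsh function, and this expansion is followed through the steps of a continued fraction. The coefficients are found by comparison with rational functions and from the formulas of Stieltjes; at collisions, the measure is deformed and a singular limit is taken. The continued fraction must then be turned into a statement about the string, which is a matter of inverse spectral theory~\cite{dB68,ek16}. The assertions on determinacy rely in addition on a criterion from~\cite{ek18} and on a stability property of determinate measures.

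\subsection{Overview of the main results}

We work at $z=0$ rather than at $z=\infty$. In Section~\ref{sec:pre} we write down a bounded self-adjoint operator $A$ and an isometry $U$, defined on $L^2(\rho)$, that turns division by $\lambda$ into $A$.

Section~\ref{sec:mom} contains the main argument. Starting from the left, we list the gaps in the joint support of $\omega$ and $\dip$, together with the atoms of $\dip$ between them, and call these sets \emph{cells}. Proposition~\ref{prop:cells} states that there are as many cells as there are orthonormal polynomials, and that $U$ maps the $k$-th polynomial to the normalized indicator function of the $k$-th cell. One direction is a computation of $A$ on indicator functions. The other is Lemma~\ref{lem:local}, whose proof comes down to the quotient rule. Theorem~\ref{thm:main}, which comprises Theorem~3.4 and Corollaries~3.5 and~3.9 of~\cite{cek}, then follows by counting cells and by Cramer's rule. A collision merely corresponds to a polynomial that vanishes at zero, so no limit has to be taken.

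In Section~\ref{sec:flow} we derive the determinacy criterion (Corollaries~3.11 and~3.16 of~\cite{cek}) and the description of the solutions (Theorem~4.1 of~\cite{cek}) from the same proposition. The applications made in~\cite{cek}, such as the long-time asymptotics, are not revisited. From the spectral theory of~\eqref{eq:ISP} we quote only the facts that define $\rho$ and the flow. The remaining analytic tools are Hardy's inequality, the Weierstrass approximation theorem and the Stieltjes inversion formula.

Several ingredients are not new. The operator $A$ is a form of the inverse of the linear relation from~\cite{ek16,ek17}. Its main block was studied in~\cite{ajpr}, where it is shown to have finite rank only for step functions, and was linked to strings in~\cite{ek23}. For measure coefficients, the description of the multi-valued part in~\cite[Section~2]{ek17} is a precursor of Lemma~\ref{lem:local}. Expressing the lengths and masses of a discrete string through orthogonal polynomials goes back to Stieltjes and Krein; see~\cite{akh,dymc76,kakr74}, and~\cite{ek18,kac99} for the Hamburger case. The recursion~\eqref{eq:P} is the classical variation of constants formula for these polynomials. What we add is the direct proof that the polynomials force arbitrary coefficients in $\cD$ to begin with point masses. It uses the spectral gap around zero, which is present on all of $\cD$; strings without such a gap, which are covered by~\cite{eck22}, are not considered.

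\subsection*{Notation}
We write $\id_B$ for the indicator function of a set $B$ and $\delta_x$ for the unit mass at $x$. Borel measures are locally finite, and scalar products are linear in the first entry. The letter $\lambda$ also denotes the identity function on $\R$.

\section{Preliminaries}\label{sec:pre}

We begin with the setting of~\cite{cek,ek25}.

\begin{definition}
A pair $(u,\mu)$ belongs to $\cD$ if $u\in H^1_{\loc}(\R)$ is real-valued, $\mu=(u^2+u'^2)\,dx+\dip$ with a positive Borel measure $\dip$ on $\R$, and
\begin{align}
 \int_{-\infty}^0\E^{-s}\mu(ds)&<\infty,\label{eq:left}\\
 \limsup_{x\to\infty}\,\E^x\biggl(\int_x^\infty\E^{-s}(u+u')(s)^2\,ds+\int_x^\infty\E^{-s}\dip(ds)\biggr)&<\infty.\label{eq:right}
\end{align}
\end{definition}

Fix such a pair. The distribution $\omega$ acts on compactly supported $h\in H^1(\R)$ by $\omega(h)=\int(uh+u'h')\,dx$. A function $f\in H^1_{\loc}(\R)$ solves~\eqref{eq:ISP} if
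\begin{align}\label{eq:weak}
 \int_\R\Bigl(f'h'+\frac14fh\Bigr)dx=z\,\omega(fh)+z^2\int_\R fh\,d\dip
\end{align}
for all such $h$. Its quasi-derivative $f^\qd$ is the left-continuous representative of $f'+\frac12f-z(u+u')f$. The spectral measure is defined through the following facts \cite[Theorem~3.1 and Proposition~3.3]{ek25}. There are solutions $\phi(z,\cdot)$ and $\theta(z,\cdot)$ with
\begin{align}\label{eq:asym}
 \phi&\sim\E^{x/2}, & \phi^\qd&\sim\E^{x/2}, & \theta&\sim\E^{-x/2}, & \theta^\qd&=o(\E^{x/2})
\end{align}
as $x\to-\infty$, and for non-real $z$ one has
\begin{align}\label{eq:m}
 m(z):=-\lim_{x\to\infty}\frac{\theta(z,x)}{z\phi(z,x)}=\int_\R\frac{z}{\lambda(\lambda-z)}\,\rho(d\lambda).
\end{align}
Here $\rho$, the \emph{spectral measure}, is a positive Borel measure with $0\notin\supp\rho$ and $\int\lambda^{-2}d\rho<\infty$.

As in~\cite{ek25}, we pass to the variable $y=\E^x\in(0,\infty)$ and put
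\begin{align}
 a(y)&=\frac{(u+u')(\log y)}{y}, & \tdip(B)&=\int_{\log B}\E^{-x}\dip(dx).
\end{align}
By~\eqref{eq:left} and~\eqref{eq:right}, the measure $\tau=a^2dy+\tdip$ is finite and $\tau([y,\infty))\le C/y$ for some $C$ and all $y>0$. From $\omega(h)=\int(u+u')(h+h')\,dx$ and $(\E^xu)'=\E^x(u+u')$ we get
\begin{align}\label{eq:ua}
 \omega(h)&=\int_0^\infty a(y)\bigl(yh(\log y)\bigr)'dy, & u(\log y)&=\frac1y\int_0^ya(s)s\,ds.
\end{align}
Thus $\omega$ vanishes on an open interval exactly when $a$ is constant almost everywhere on its image. A jump of $a$ from one constant $a_-$ to another constant $a_+$ at $y$ amounts to a point mass $y(a_--a_+)$ of $\omega$ at $\log y$.

If $f$ solves~\eqref{eq:ISP}, then $\psi(y)=y^{1/2}f(\log y)$ and $\psi^\qd(y)=y^{-1/2}f^\qd(\log y)$ satisfy
\begin{align}\label{eq:string}
 \psi^\qd&=\psi'-za\psi, & (\psi^\qd)'&=-za\psi'-z^2\psi\,\tdip
\end{align}
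as distributions on $(0,\infty)$. The second equation is~\eqref{eq:weak} with $h(x)=\E^{-x/2}\eta(\E^x)$, which reads $\int\psi'\eta'dy=z\int a(\psi\eta)'dy+z^2\int\psi\eta\,d\tdip$.

Now consider the Hilbert space $\cK=L^2(0,\infty)\oplus L^2(\tdip)$ and its element $W=(a,1)$. For $F=(F_1,F_2)\in\cK$ set
\begin{align}
 S_F(y)&=\int_0^yF_1\,ds, & T_F(y)&=\int_y^\infty aF_1\,ds+\int_{[y,\infty)}F_2\,d\tdip.
\end{align}
The map $F\mapsto S_FW$ is bounded on $\cK$. Indeed, since $|S_F(y)|^2\le2\int_0^y|S_FF_1|\,ds$, Fubini's theorem and Hardy's inequality $\|S_F/y\|_{L^2}\le2\|F_1\|_{L^2}$ give
\begin{align*}
 \int|S_F|^2d\tau\le2\int_0^\infty|S_F(y)F_1(y)|\,\frac{C}{y}\,dy\le4C\|F\|^2.
\end{align*}
By Fubini's theorem again, the adjoint map is $F\mapsto(T_F,0)$. Their sum
\begin{align}\label{eq:A}
 AF=(aS_F+T_F,\;S_F)
\end{align}
is therefore a bounded self-adjoint operator on $\cK$.

Let $\Sigma\subseteq(0,\infty)$ be the image of $\supp\omega\cup\supp\dip$ under $x\mapsto\E^x$. We call the components of $(0,\infty)\setminus\Sigma$ \emph{gaps}. On a gap, $a$ is constant and $\tdip$ has no mass, so that $(aS_F+T_F)'=0$ there. Hence the closed subspace
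\begin{align}
 \cH=\{F\in\cK\,|\,F_1\text{ is constant on every gap}\}
\end{align}
contains $W$ and the range of $A$. For $F\in\cH$, the function $S_F$ is affine on each gap. On an unbounded gap, $F$ vanishes and $S_F$ is constant.

\begin{lemma}\label{lem:U}
There is a linear isometry $U\colon L^2(\rho)\to\cH$ such that
\begin{align}\label{eq:U}
 U(1/\lambda)&=W, & U(g/\lambda)&=AUg,\quad g\in L^2(\rho).
\end{align}
\end{lemma}

\begin{proof}
Let $z$ be non-real with $|z|\|A\|\le1/3$ and put $R=(I-zA)^{-1}$, so that $\|R-I\|\le1/2$. We first show that
\begin{align}\label{eq:mA}
 m(z)=z\spr{RW}{W}.
\end{align}
For large $b$, let $m_b=-\theta(z,\log b)/(z\phi(z,\log b))$ and let $\psi$ correspond to the solution $\theta+zm_b\phi$. Then $\psi(b)=0$, and~\eqref{eq:asym} gives $\psi(0+)=1$ and $\psi^\qd(0+)=zm_b$. Set
\begin{align*}
 G_b&=\id_{(0,b)}(\psi',z\psi), & J_b&=(\id_{(0,b)},0).
\end{align*}
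We have $G_b\in\cK$ because $\psi'=\psi^\qd+za\psi$ is square integrable near zero. Moreover, $1+S_{G_b}=\id_{(0,b)}\psi$, and by~\eqref{eq:string} the function $\psi^\qd-zT_{G_b}$ equals a constant $c_b$ on $(0,b)$. Inserting this into~\eqref{eq:A} and letting $y\to0$, respectively, we obtain
\begin{align*}
 G_b-z(AG_b+W)&=c_bJ_b, & zm_b&=c_b+z\spr{G_b}{W}.
\end{align*}
Hence $G_b=zRW+c_bRJ_b$, and the scalar product with $J_b$ gives
\begin{align*}
 -1=z\spr{RW}{J_b}+c_b\spr{RJ_b}{J_b}.
\end{align*}
The unit vectors $b^{-1/2}J_b$ tend weakly to zero as $b\to\infty$, while $|\spr{RJ_b}{J_b}|\ge b/2$. It follows that $b^{1/2}c_b\to0$. Thus $G_b\to zRW$, which proves~\eqref{eq:mA}.

Comparing Taylor coefficients in~\eqref{eq:m} and~\eqref{eq:mA} yields $\spr{A^kW}{W}=\int\lambda^{-k-2}d\rho$ for $k\ge0$. So the assignment $\lambda^{-k-1}\mapsto A^kW$ preserves scalar products. The functions $\lambda^{-k-1}$ span a dense subspace of $L^2(\rho)$ by the Weierstrass theorem, because in the variable $1/\lambda$ the measure $\lambda^{-2}\rho$ is finite and has bounded support. The continuous linear extension is the required isometry.
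\end{proof}

\section{Finite moments and peakons}\label{sec:mom}

Whenever the integrals involved converge absolutely, we write
\begin{align}
 s_k&=\int_\R\lambda^k\rho(d\lambda),\quad k\ge-1, & \Delta_{l,k}&=\det(s_{l+i+j})_{i,j=0}^{k-1},
\end{align}
with the conventions $s_{-2}=0$ and $\Delta_{l,0}=1$ of~\cite{cek}. Let $0=\kappa(1)<\kappa(2)<\cdots$ be the indices $k$ with $\Delta_{1,k}\ne0$. The main result reads as follows.

\begin{theorem}[\cite{cek}]\label{thm:main}
Let $(u,\mu)\in\cD$ have a spectral measure $\rho$ with infinite support, and let $K\in\N\cup\{0\}$.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item The moments of $\rho$ up to order $2K$ are finite if and only if
\begin{align}\label{eq:form}
 \omega|_{(-\infty,x_N)}&=\sum_{n=1}^{N-1}\omega_n\delta_{x_n}, & \dip|_{(-\infty,x_N]}&=\sum_{n=1}^{N}\dip_n\delta_{x_n}
\end{align}
for some $N\in\N$, real points $x_1<\dots<x_N$ and weights $\omega_n\in\R$, $\dip_n\ge0$ that satisfy $\dip_n+|\omega_n|>0$ for $n<N$ and
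\begin{align}\label{eq:count}
 N-1+\#\{n\le N\,|\,\dip_n\ne0\}\ge K.
\end{align}
\item In this case one may take $N=\#\{k\in\{0,\dots,K\}\,|\,\Delta_{1,k}\ne0\}$ and
\begin{subequations}\label{eq:formulas}
\begin{align}
 \E^{x_n}&=\frac{\Delta_{2,\kappa(n)}}{\Delta_{0,\kappa(n)+1}}, & n&\le N,\\
 \omega_n&=\E^{x_n}\biggl(\frac{\Delta_{-1,\kappa(n)+1}}{\Delta_{1,\kappa(n)}}-\frac{\Delta_{-1,\kappa(n+1)+1}}{\Delta_{1,\kappa(n+1)}}\biggr), & n&<N,\\
 \dip_n&=\E^{x_n}\biggl(\frac{\Delta_{-2,\kappa(n)+2}}{\Delta_{0,\kappa(n)+1}}-\frac{\Delta_{-2,\kappa(n+1)+1}}{\Delta_{0,\kappa(n+1)}}\biggr), & n&<N.
\end{align}
\end{subequations}
If $\Delta_{1,K}=0$, then $\kappa(N)=K-1$ and
\begin{align}\label{eq:last}
 \dip_N=\frac{\Delta_{-1,K+1}^2\Delta_{2,K-1}}{\Delta_{0,K}^2\Delta_{0,K+1}}>0.
\end{align}
Finally, for $x\le x_N$ one has
\begin{align}\label{eq:u}
 u(x)=\frac{s_{-1}}{2}\E^x-\sum_{x_n<x}\omega_n\sinh(x-x_n).
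\end{align}
\end{enumerate}
\end{theorem}

In the next two statements, the pair $(u,\mu)\in\cD$ is arbitrary. Two elements of $\cK$ are said to agree on a set $B$ if their products with $\id_B$ are equal in $\cK$.

\begin{lemma}\label{lem:local}
Let $\ell\in\Sigma\cup\{0\}$, $c\in\C$ and $F\in\cH$ be such that $AF=cW$ on $(\ell,\infty)$. If $S_F(\ell)=c$, or if no bounded gap begins at $\ell$, then $F=0$ on $(\ell,\infty)$. In particular, $A$ is injective on $\cH$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ meets $(\ell,\infty)$, since $F$ vanishes on an unbounded gap. With $h=S_F-c$, the hypothesis says that on $(\ell,\infty)$
\begin{align}\label{eq:local}
 ah+T_F&=0\quad\text{a.e.}, & h&=0\quad\tdip\text{-a.e.}
\end{align}
Consider an open subinterval of $(\ell,\infty)$ on which $h$ has no zeros. It carries no $\tdip$-mass, so there $T_F$ is absolutely continuous with $T_F'=-ah'$, and
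\begin{align*}
 \Bigl(\frac{T_F}{h}\Bigr)'=-\frac{(ah+T_F)h'}{h^2}=0.
\end{align*}
Thus $a=-T_F/h$ is constant on this interval, which therefore does not meet $\Sigma$. As $h$ is continuous, we conclude that $h=0$ on $\Sigma\cap(\ell,\infty)$.

Also $h(\ell)=0$, either by assumption or because $\Sigma$ accumulates at $\ell$ from the right. Since $h$ is affine on bounded gaps and constant on an unbounded one, it vanishes on all of $(\ell,\infty)$. Hence $F_1=h'=0$ there. Now~\eqref{eq:local} gives $\int_{[y,\infty)}F_2\,d\tdip=0$ for almost all $y>\ell$, so $F_2$ vanishes $\tdip$-almost everywhere on $(\ell,\infty)$. Injectivity is the case $\ell=c=0$.
\end{proof}

Put $y_0=0$. As long as a bounded gap begins at $y_{n-1}$, denote it by $(y_{n-1},y_n)$ and let $a_n$ be the value of $a$ on it. From the list
\begin{align*}
 (y_0,y_1),\ \{y_1\},\ (y_1,y_2),\ \{y_2\},\ \dots
\end{align*}
delete the points without $\tdip$-mass. The remaining sets $C_0,C_1,\dots$ are the \emph{cells}; there may be none, finitely many or infinitely many. To each of them we attach a vector and two numbers:
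\begin{align*}
 E_k&=\alpha_k^{-1}(\id_{C_k},0), & \alpha_k&=\sqrt{y_n-y_{n-1}}, & \beta_k&=a_n\alpha_k, &&\text{if }C_k=(y_{n-1},y_n),\\
 E_k&=\beta_k^{-1}(0,\id_{C_k}), & \alpha_k&=0, & \beta_k&=\sqrt{\tdip(C_k)}, &&\text{if }C_k=\{y_n\}.
\end{align*}
The $E_k$ are orthonormal in $\cH$, and on $C_k$ every element of $\cH$ is a multiple of $E_k$. In particular, $(\id_{C_k},0)=\alpha_kE_k$ and $\id_{C_k}W=\beta_kE_k$. For consecutive cells one has
\begin{align}\label{eq:indep}
 \alpha_{k-1}\beta_k-\alpha_k\beta_{k-1}\ne0.
\end{align}
This is clear if one of them is a point, as the other is then an interval. If both are intervals, their common endpoint lies in $\Sigma$ but has no $\tdip$-mass, so $a$ must jump there.

By~\eqref{eq:A}, the vector $AE_k$ equals $(\beta_k,0)$ on $C_0\cup\dots\cup C_{k-1}$ and $\alpha_kW$ on the rest of $(0,\infty)$. In other words,
\begin{align}\label{eq:AE}
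 AE_k=\alpha_kW+\sum_{j<k}(\alpha_j\beta_k-\alpha_k\beta_j)E_j.
\end{align}
Accordingly, we define one real polynomial for each cell by
\begin{align}\label{eq:P}
 P_k(\lambda)=\alpha_k+\lambda\sum_{j<k}(\alpha_j\beta_k-\alpha_k\beta_j)P_j(\lambda).
\end{align}
Because of $\alpha_0>0$ and~\eqref{eq:indep}, the degree of $P_k$ is exactly $k$.

\begin{proposition}\label{prop:cells}
The cell $C_k$ exists if and only if $s_{2k}<\infty$ and $\supp\rho$ has more than $k$ points. In this case, $P_0,\dots,P_k$ are orthonormal in $L^2(\rho)$ and
\begin{align}\label{eq:dict}
 UP_k&=E_k, & P_k(0)&=\alpha_k, & \int_\R\frac{P_k(\lambda)}{\lambda}\,\rho(d\lambda)&=\beta_k.
\end{align}
\end{proposition}

\begin{proof}
Suppose that $C_k$ exists and, by induction, that $P_j\in L^2(\rho)$ and $UP_j=E_j$ for $j<k$. Then $P_k/\lambda\in L^2(\rho)$, and~\eqref{eq:AE} and~\eqref{eq:P} show that $AE_k=U(P_k/\lambda)$. Taking adjoints in~\eqref{eq:U} gives $U^*A=\lambda^{-1}U^*$, whence $P_k=U^*E_k\in L^2(\rho)$. Now $AE_k=AUP_k$, and $E_k=UP_k$ follows from the injectivity of $A$. Since $U$ is an isometry, $P_0,\dots,P_k$ are orthonormal, so that $s_{2k}<\infty$ and $\supp\rho$ has more than $k$ points. Moreover, $\spr{P_k}{1/\lambda}=\spr{E_k}{W}=\beta_k$.

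Conversely, let $\rho$ have these two properties and suppose that there are only $M\le k$ cells. Let $\ell$ be the last of the points $y_0,y_1,\dots$, so that no bounded gap begins at $\ell$. Choose a polynomial $P$ of degree $M$ and of norm one in $L^2(\rho)$ that is orthogonal to $P_0,\dots,P_{M-1}$. Then $F=UP$ is orthogonal to $E_0,\dots,E_{M-1}$ and hence vanishes on $(0,\ell]$. On the other hand,
\begin{align*}
 AF-P(0)W=U\Bigl(\frac{P-P(0)}{\lambda}\Bigr)
\end{align*}
is a linear combination of $E_0,\dots,E_{M-1}$, so $AF=P(0)W$ on $(\ell,\infty)$. By Lemma~\ref{lem:local}, $F$ vanishes there as well. This contradicts $\|F\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Proposition~\ref{prop:cells}, the moments up to order $2K$ are finite exactly when there are at least $K+1$ cells. If so, let $N$ be the number of intervals among $C_0,\dots,C_K$. In view of~\eqref{eq:ua}, we have~\eqref{eq:form} with
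\begin{align}\label{eq:weights}
 x_n&=\log y_n, & \omega_n&=y_n(a_n-a_{n+1}), & \dip_n&=y_n\tdip(\{y_n\}),
\end{align}
and $\dip_n+|\omega_n|>0$ for $n<N$ because $y_n\in\Sigma$. The other $K+1-N$ cells are points among $y_1,\dots,y_N$, which gives~\eqref{eq:count}.

Conversely, the stated form implies that $y_n=\E^{x_n}$ for $1\le n<N$ and that a gap begins at $y_{N-1}$. This gap is bounded, for otherwise $\cH$, and with it $L^2(\rho)$, would have finite dimension. It ends at $\E^{x_N}$ if $\dip_N\ne0$. So there are at least $N+\#\{n\le N\,|\,\dip_n\ne0\}\ge K+1$ cells.

(ii) It remains to compute the quantities in~\eqref{eq:weights}. Let $k\le K$. As an orthonormal polynomial, $P_k$ is given by the Gram--Schmidt formula
\begin{align*}
 P_k(\lambda)=\frac{\pm1}{\sqrt{\Delta_{0,k}\Delta_{0,k+1}}}
 \begin{vmatrix}1&\lambda&\cdots&\lambda^k\\ s_0&s_1&\cdots&s_k\\ \vdots&\vdots&&\vdots\\ s_{k-1}&s_k&\cdots&s_{2k-1}\end{vmatrix}.
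\end{align*}
Applying the two functionals in~\eqref{eq:dict} to the first row, we find
\begin{align}\label{eq:ab}
 (\alpha_k,\beta_k)=\pm\frac{(\Delta_{1,k},\,\Delta_{-1,k+1})}{\sqrt{\Delta_{0,k}\Delta_{0,k+1}}}.
\end{align}
Next, let $H=(s_{i+j})_{i,j=0}^k$ be the Gram matrix of $1,\lambda,\dots,\lambda^k$. If a linear functional $\Lambda$ takes real values $w=(w_0,\dots,w_k)$ on these monomials, then its squared norm on their span is $\sum_{j\le k}(\Lambda P_j)^2=wH^{-1}w^\top$. For our two functionals, $w=(1,0,\dots,0)$ and $w=(s_{-1},\dots,s_{k-1})$, respectively. Cramer's rule thus gives
\begin{align}\label{eq:sums}
 \sum_{j\le k}\alpha_j^2&=\frac{\Delta_{2,k}}{\Delta_{0,k+1}}, &
 \sum_{j\le k}\beta_j^2&=\frac{-1}{\det H}\begin{vmatrix}0&w\\ w^\top&H\end{vmatrix}=-\frac{\Delta_{-2,k+2}}{\Delta_{0,k+1}}.
\end{align}

By~\eqref{eq:ab}, the cell $C_k$ is an interval exactly when $\Delta_{1,k}\ne0$. Hence $N$ has the asserted value and $C_{\kappa(n)}=(y_{n-1},y_n)$, so that
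\begin{align*}
 y_n&=\sum_{j\le\kappa(n)}\alpha_j^2, & a_n&=\frac{\beta_{\kappa(n)}}{\alpha_{\kappa(n)}}, & \tdip(\{y_n\})&=\sum_{\kappa(n)<j<\kappa(n+1)}\beta_j^2,
\end{align*}
the last for $n<N$. Together with~\eqref{eq:weights}--\eqref{eq:sums}, this is~\eqref{eq:formulas}. If $\Delta_{1,K}=0$, then $C_K=\{y_N\}$. Thus $\kappa(N)=K-1$ and $\dip_N=y_N\beta_K^2>0$, which is~\eqref{eq:last}. Finally, $a_1=s_{-1}$ and hence $a(y)=s_{-1}-\sum_{0<y_n<y}\omega_n/y_n$ on $(0,y_N)$. Inserting this into~\eqref{eq:ua} gives~\eqref{eq:u}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:cells} also covers ordinary multi-peakons~\cite{bss00,ek14}. If $\supp\rho$ has $D<\infty$ points, then there are exactly $D$ cells and their polynomials span $L^2(\rho)$. So $W=U(1/\lambda)$ is a combination of the $E_k$. This means that $a$ and $\tdip$ vanish to the right of the last $y_n$, and~\eqref{eq:ua} turns into a finite sum of the form~\eqref{eq:MP}.
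\end{remark}

\section{Determinacy and global conservative solutions}\label{sec:flow}

A measure with finite moments of all orders is called \emph{determinate} if no other positive Borel measure on $\R$ has the same moments $s_0,s_1,\dots$

\begin{theorem}[\cite{cek}]\label{thm:det}
Let $(u,\mu)\in\cD$ have a spectral measure $\rho$ with infinite support. All moments of $\rho$ are finite if and only if
\begin{align}\label{eq:inf}
 \omega|_{(-\infty,L)}&=\sum_{n=1}^\infty\omega_n\delta_{x_n}, & \dip|_{(-\infty,L)}&=\sum_{n=1}^\infty\dip_n\delta_{x_n}, & L&=\lim_{n\to\infty}x_n,
\end{align}
for some real points $x_1<x_2<\cdots$ and weights $\omega_n\in\R$, $\dip_n\ge0$ with $\dip_n+|\omega_n|>0$. In this case,~\eqref{eq:formulas} holds for all $n\in\N$ and~\eqref{eq:u} holds for all $x<L$. Moreover, $\rho$ is determinate if and only if $L=\infty$.
\end{theorem}

\begin{proof}
The form~\eqref{eq:inf} says precisely that there are infinitely many cells, with $y_n=\E^{x_n}$. So all claims but the last follow from Proposition~\ref{prop:cells} and Theorem~\ref{thm:main}. Adding up the lengths of the cells and using~\eqref{eq:dict}, we also get
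\begin{align}\label{eq:L}
 \E^L=\sum_{k=0}^\infty P_k(0)^2=\sup_q\frac{|q(0)|^2}{\int|q|^2d\rho},
\end{align}
where $q$ ranges over the non-zero polynomials.

Let $L<\infty$. The pair $(u,\mu+\delta_L)$ lies in $\cD$ and has the same cells and the same numbers $\alpha_k$, $\beta_k$, hence the same polynomials~\eqref{eq:P}. These are orthonormal for its spectral measure $\sigma$ too, so $\sigma$ and $\rho$ have the same moments. However, the added mass increases $\int\lambda^{-2}d\rho=\|W\|^2$ by $\E^{-L}$. Thus $\sigma\ne\rho$.

For $L=\infty$ we use the classical density argument of M.~Riesz (see~\cite[Chapter~2]{akh}). The $E_k$ now form a basis of $\cH$, so the polynomials are dense in $L^2(\rho)$. By~\eqref{eq:L}, evaluation at zero is an unbounded functional on them, and so its kernel is still dense. Given a non-real $z$, we can therefore find polynomials $q_n$ with $\lambda q_n\to\lambda/(\lambda-z)$ in $L^2(\rho)$. As $(\lambda-z)/\lambda$ is bounded on $\supp\rho$, the polynomials $(\lambda-z)q_n-1$ tend to zero in $L^2(\rho)$. They then do so in $L^2(\sigma)$ for every $\sigma$ with the same moments. Consequently,
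\begin{align*}
 \int_\R\frac{\sigma(d\lambda)}{\lambda-z}=\lim_{n\to\infty}\int_\R q_n\,d\sigma=\lim_{n\to\infty}\int_\R q_n\,d\rho=\int_\R\frac{\rho(d\lambda)}{\lambda-z},
\end{align*}
and $\sigma=\rho$ by Stieltjes inversion.
\end{proof}

We turn to the time evolution. Let $(u_0,\mu_0)\in\cD$ have the spectral measure $\rho_0$. By definition~\cite{cek,ek25}, the \emph{conservative Camassa--Holm flow} takes it at time $t\in\R$ to the pair $\Phi^t(u_0,\mu_0)\in\cD$ with the spectral measure
\begin{align}\label{eq:flow}
 \rho_t(d\lambda)=\E^{-\frac{t}{2\lambda}}\rho_0(d\lambda).
\end{align}
There is exactly one such pair, and the resulting curve is a global conservative solution \cite[Theorems~4.1 and~5.4]{ek25}. These facts serve only to give the next statement its meaning.

\begin{theorem}[\cite{cek}]\label{thm:flow}
Let $\rho_0$ have infinite support, let $t\in\R$, and let $\Delta_{l,k}$, $\kappa$ and $N$ be formed from the moments $s_k(t)=\int\lambda^k\E^{-\frac{t}{2\lambda}}\rho_0(d\lambda)$, $k\ge-1$.
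\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item If the moments of $\rho_0$ up to order $2K$ are finite, then $\Phi^t(u_0,\mu_0)$ has the form~\eqref{eq:form}, and all formulas in Theorem~\ref{thm:main}~(ii) hold.
\item If all moments of $\rho_0$ are finite and $\rho_0$ is determinate, then $\Phi^t(u_0,\mu_0)$ has the form~\eqref{eq:inf} with $L=\infty$. It is given on the whole line by~\eqref{eq:formulas} and~\eqref{eq:u}.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $0\notin\supp\rho_0$, the density in~\eqref{eq:flow} lies between two positive constants on $\supp\rho_0$. Passing from $\rho_0$ to $\rho_t$ therefore preserves the support, the finiteness of each moment, and the finiteness or infiniteness of the supremum in~\eqref{eq:L}. Now apply Theorems~\ref{thm:main} and~\ref{thm:det}.
\end{proof}

\begin{remark}
Two complements from~\cite{cek} can be read off as well. Assume that~\eqref{eq:inf} holds.
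\begin{enumerate}[label=(\alph*), leftmargin=*]
\item Let $\supp\rho\subset(0,\infty)$ and $L=\infty$. The zeros of $P_k$ are then positive. Hence all cells are intervals, $P_k(0)>0$, and the leading coefficients of the $P_k$ alternate in sign. By~\eqref{eq:P}, the ratio of consecutive leading coefficients is $\alpha_{k-1}\alpha_k(a_{k+1}-a_k)$, so every $\omega_k$ is positive. Being monotone and square integrable, $a$ tends to zero, that is, $a(y)=\sum_{y_n>y}\omega_n/y_n$. Now~\eqref{eq:ua} and monotone convergence give $u(x)=\frac12\sum_{n\ge1}\omega_n\E^{-|x-x_n|}$.
\item Let $L<\infty$. Then the polynomials are dense in $L^2(\rho)$ if and only if $\omega$ vanishes on $(L,\infty)$ and $\dip$ vanishes on $[L,\infty)$. Indeed, density puts $W$ into the closed span of the $E_k$, so that $a$ and $\tdip$ vanish on $[\E^L,\infty)$. Conversely, the condition on $\omega$ and $\dip$ makes the $E_k$ a basis of $\cH$.
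\end{enumerate}
\end{remark}

\end{document}
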